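\documentclass[aps,pra,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical impurity number of two-species spin-1 boson systems with a repulsive odd channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species of spin-1 bosons are studied with the odd interspecies channel
fully included. For a repulsive odd channel and an explicit range of the other
couplings, the lowest level of total spin $S$ is proved to have an expansion
to all orders in $1/N$ and $S(S+1)/N^2$, where $N$ is the number of atoms. The
error bounds are uniform in $S$ and in the population ratio, and they remain
valid at the magnetic transition. The critical impurity number, recently found
numerically by Bao and He, is obtained in closed form. It is the mean-field
value plus a quantum shift, with an error $O(1/N_A)$ for $N_A$ host atoms.
Below it the exact ground state is a nondegenerate singlet, whose gap is
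determined. Just above it the total spin obeys a square-root law up to a
bounded error. The sudden change seen numerically is therefore a step of order
$\sqrt{N_A}$ in a continuous transition.
\end{abstract}

\maketitle

\section{Introduction}

When its spatial motion is frozen, a gas of spin-1 atoms is described by
collective spins \cite{lpb}. In a mixture of two species, two different atoms
can also couple to spin one. If this odd channel makes no independent
contribution, the spin of each species is conserved and the ground state
(g.s.) is known exactly \cite{shi,xzzy}. The general Hamiltonian has been
treated in mean-field theory \cite{xzy}, at special couplings \cite{xzzy}, and
by numerical diagonalization \cite{xly,hlb}.

Bao and He \cite{bh} recently regarded one species as an impurity. With a
repulsive odd channel they found that 500 antiferromagnetic atoms keep a
singlet g.s.\ with up to 34 ferromagnetic impurity atoms, whereas the total
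spin is 20 with 36 of them. Their analytical formulae omit the odd channel and
do not give this threshold. The present paper has three aims.

(i) The first is an analytical description, with proved error bounds, of the
lowest level of each total spin when the odd channel is present. A rotor
spectrum for a few fixed spins, familiar for one species \cite{lpb,rotor}, is
not enough. At the transition the rotational constant vanishes, and spins up
to order $\sqrt N$ compete.

(ii) The second is to locate the critical impurity number to better than one
atom. The mean-field value can be wrong by a finite number of atoms, however
large the system is.

(iii) The third is to find the size of the jump, and hence the nature of the
transition.

The method writes the Hamiltonian as a Markov generator plus a potential, in
the basis of Refs.~\cite{xzzy,xly}. It is related to the loop and
Brauer-algebra descriptions of spin-1 magnets \cite{loops}. The levels are
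then enclosed by the local-energy bounds of Barta, Collatz and Wielandt
\cite{barta}, with a test function constructed to all orders.

\section{Spin-dependent Hamiltonian and the lowest level of each spin}

\subsection{The Hamiltonian and the expansion of its levels}

There are $N_A\ge1$ $A$-atoms and $N_B\ge1$ $B$-atoms, and $N=N_A+N_B$ is
even. In the notation of Ref.~\cite{bh},
\begin{equation}
\hat H=a\hat S_A^2+b\hat S_B^2+2c\,\hat{\mathbf S}_A\cdot\hat{\mathbf S}_B
+d\sum_{i,i'}P_1^{i,i'},
\label{H}
\end{equation}
where $P_1^{i,i'}$ projects the $A$-atom $i$ and the $B$-atom $i'$ onto spin
one. It is assumed throughout that
\begin{equation}
d>0,\qquad \min(a,b)>c-d/4 .
\label{range}
\end{equation}
For $c<0$ this allows all $a,b\ge-|c|$ and any $d>0$. It includes the example
of Ref.~\cite{bh} just described. Put
\begin{equation}
\alpha=a-c,\quad \beta=b-c,\quad \sigma=\alpha+\beta,\quad \delta=d/2,\quad
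\omega_A=2\alpha+\delta,\quad \omega_B=2\beta+\delta,\quad \omega=\sigma+\delta .
\end{equation}
Condition (\ref{range}) says that $\delta$, $\omega_A$ and $\omega_B$ are
positive, and then so is $\omega=(\omega_A+\omega_B)/2$. Define
\begin{gather}
\Gamma=\sqrt{\delta^2N^2+4\sigma\delta N_AN_B},\qquad
\kappa=\frac{2\delta N_AN_B}{\Gamma+\delta N},\qquad
\mu=\frac{\delta N_A+2\beta\kappa}{\Gamma},\qquad \nu=1-\mu,\nonumber\\
m=\mu-\nu,\qquad g=\alpha\mu-\beta\nu,\qquad G=\omega_A\mu-\omega_B\nu .
\end{gather}
Note that $\Gamma=\delta N+2\sigma\kappa$, and that $\Gamma/N$ is bounded
away from zero. The results are expressed through
\begin{align}
\chi&=\frac{\delta^2(aN_A^2+2cN_AN_B+bN_B^2)+4\delta(ab-c^2)N_AN_B}{\Gamma^2},
\label{chi}\\
Z&=\mu\nu\,(\sigma^2\mu\nu+2\sigma gm-\sigma\delta-4g^2)
-\frac{4g\kappa}{\Gamma}\Big(g\omega+2\sigma G-\frac{8\sigma g\omega\kappa}{\Gamma}\Big),
\label{Z}\\
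\lambda&=\frac{4\delta^5N^2N_AN_B(\alpha N_A-\beta N_B)^2(\omega_AN_A+\omega_BN_B)^2}{\Gamma^8}.
\label{lam}
\end{align}
These depend on the particle numbers only through $n_B=N_B/N=1-n_A$, and they
are smooth on $0\le n_B\le1$. The corrected rotational constant is
\begin{equation}
\chi_N=\chi+Z/\Gamma .
\end{equation}

Let $E_S$ be the lowest level of total spin $S$. Write $\epsilon=1/N$,
$s=S/N$, $J=S(S+1)$ and $j=J/N^2$. Let $\vartheta=0$ for even $S$ and
$\vartheta=1$ for odd $S$.

\medskip\noindent\textbf{Result 1.} \emph{There are smooth functions
$e_{ln}$ of $n_B$ and of the couplings such that, for every $M\ge1$,}
\begin{equation}
E_S=N^2\sum_{l+2n\le M}e_{ln}\,\epsilon^lj^n
+\vartheta\,[\Gamma+O(S)]+O\big(N^2(s+\epsilon)^{M+1}\big).
\label{series}
\end{equation}
\emph{The errors are uniform in $N_A$, $N_B$ and $S$, and locally uniform in
the couplings. In particular,}
\begin{align}
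E_0&=\Gamma-\delta N+2\sigma\omega\kappa(\Gamma-4\sigma\kappa)/\Gamma^2+O(\epsilon),
\label{E0}\\
E_S-E_0&=J\,[\chi_N+\lambda j+O(\epsilon^2+j^2)]+\vartheta\,[\Gamma+O(S)]
\qquad(S\ge1).
\label{band}
\end{align}

The next two subsections prove that an expansion in $s$ and $\epsilon$ exists.
The appendices show that it has the form (\ref{series}) and evaluate its
coefficients.

\subsection{The Hamiltonian in the basis of 0-pairs}

Represent the Cartesian creation operators of the two species by vectors
$\mathbf x$ and $\mathbf y$. A state is then a polynomial, homogeneous of
degree $N_A$ in $\mathbf x$ and $N_B$ in $\mathbf y$. With
$\mathbf e=(1,i,0)$, let
\[
u=\mathbf e\cdot\mathbf x,\quad v=\mathbf e\cdot\mathbf y,\quad
w=\mathbf e\cdot(\mathbf x\times\mathbf y),\quad
X=\mathbf x\cdot\mathbf x,\quad Y=\mathbf y\cdot\mathbf y,\quad
T=\mathbf x\cdot\mathbf y .
\]
The last three create 0-pairs, that is, pairs of spin zero. The states of spin
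$S$ with $S_z=S$ have the basis \cite{xzzy,xly}
\begin{equation}
|k,p\rangle=w^\vartheta u^pv^qX^{I_A/2}Y^{I_B/2}T^k,\qquad p+q=S-\vartheta .
\end{equation}
Here $k,p,q\ge0$, and $I_A=N_A-\vartheta-p-k$ and $I_B=N_B-\vartheta-q-k$ are
nonnegative and even. Indeed, these monomials are independent, and
$(k,p)\mapsto(p+k+\vartheta,\,q+k+\vartheta)$ is a bijection onto the allowed
pairs $(S_A,S_B)$.

Let $D_+=\mathbf x\cdot\nabla_{\mathbf y}$ and
$D_-=\mathbf y\cdot\nabla_{\mathbf x}$. Since $P_1$ is the antisymmetrizer of
two atoms,
\begin{equation}
\hat H=cJ+\alpha\hat S_A^2+\beta\hat S_B^2+\delta\,[N_A(N_B+1)-D_+D_-],\qquad
\hat S_A^2=N_A(N_A+1)-X\nabla_{\mathbf x}^2 .
\label{H2}
\end{equation}
On the factor that multiplies $w^\vartheta$, the chain rule gives
\begin{align*}
\nabla_{\mathbf x}^2&=(6+4\vartheta)\partial_X+4X\partial_X^2+4T\partial_X\partial_T
+4u\partial_u\partial_X+Y\partial_T^2+2v\partial_u\partial_T,\\
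D_-&=v\partial_u+2T\partial_X+Y\partial_T .
\end{align*}
The operators $\hat S_B^2$ and $D_+$ follow by exchanging the species.
Collecting terms,
\begin{gather}
\hat H|k,p\rangle=V|k,p\rangle-\sum_\xi R_\xi\,
\big(|k+\xi_1,p+\xi_2\rangle-|k,p\rangle\big),\label{markov}\\
V=cJ+\alpha(p+\vartheta)(p+\vartheta+1)+\beta(q+\vartheta)(q+\vartheta+1)
+2\sigma(1+\vartheta)k+\vartheta\delta N .\nonumber
\end{gather}
The six moves $\xi=(\xi_1,\xi_2)$ and their rates are
\begin{equation}
\begin{array}{c|cccccc}
\xi&(2,0)&(-2,0)&(-1,-1)&(1,-1)&(-1,1)&(1,1)\\ \hline
R_\xi&\delta I_AI_B&\omega k(k-1)&\omega_Apk&\delta pI_B&\omega_Bqk&\delta qI_A
\end{array}
\label{rates}
\end{equation}
A rate vanishes whenever its move would leave the basis. By (\ref{range}), all
rates are nonnegative.

For a function $h(k,p)$ define
$Lh=\sum_\xi R_\xi[h(k+\xi_1,p+\xi_2)-h(k,p)]$. The matrix (\ref{markov}) has
a real spectrum and nonpositive off-diagonal entries. By the Perron--Frobenius
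theorem, $E_S$ has an eigenvector with coefficients $\psi(k,p)\ge0$. Since
$E_S\sum\psi h=\sum\psi\,(V-L)h$, every $h>0$ gives
\begin{equation}
\min_{k,p}\,(V-Lh/h)\le E_S\le\max_{k,p}\,(V-Lh/h).
\label{barta}
\end{equation}

\subsection{A test function to all orders}\label{test}

The aim is to make the local energy $V-Lh/h$ almost constant on the whole
basis. Put $y=k/N\in[0,\frac12]$, $z=p/N\in[0,s]$ and $h=e^{N\Phi(y,z)}$. Then
\begin{equation}
\frac{V-Lh/h}{N^2}=\frac{V}{N^2}-\sum_\xi\frac{R_\xi}{N^2}\,(e^{\Phi_\xi}-1),
\qquad
\Phi_\xi=\frac{\Phi(y+\epsilon\xi_1,z+\epsilon\xi_2)-\Phi(y,z)}{\epsilon}.
\label{local}
\end{equation}
Both $V/N^2$ and $R_\xi/N^2$ are polynomials in $y,z,s,\epsilon$. In what
follows, ``degree'' means total degree in $(z,s,\epsilon)$. Seek
$\Phi=\Phi_1+\Phi_2+\cdots$, where $\Phi_n$ is a homogeneous polynomial of
degree $n$ with coefficients smooth in $y$. Three facts are needed.

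(i) The expansion of $V/N^2$ starts with
$\epsilon[2\sigma(1+\vartheta)y+\vartheta\delta]$.

(ii) At degree zero only the first two moves contribute. Their drift
$\sum\xi_1R_\xi/N^2$ is
\[
\Lambda_0(y)=2\delta(n_A-y)(n_B-y)-2\omega y^2=-(y-y_0)\,\tilde\gamma(y).
\]
Here $y_0=\kappa/N\in[0,\frac12]$, $\tilde\gamma(y)=\gamma(y)+\gamma(y_0)$,
and $\gamma(y)=\delta+2\sigma y=\delta(1-2y)+2\omega y$. The function $\gamma$
is positive on a neighborhood of $[0,\frac12]$, and $\Lambda_0'=-2\gamma$.

(iii) The other rates start at degree one. At that degree their totals for
$\xi_2=+1$ and $\xi_2=-1$ are
\[
\rho_+=(s-z-\vartheta\epsilon)(\delta n_A+2\beta y),\qquad
\rho_-=z(\delta n_B+2\alpha y).
\]

Take $\Phi_1$ to be $\epsilon$ times a function of $y$, which is consistent by
(i). Every $\Phi_\xi$ then starts at degree one or higher. Hence $\Phi_n$
enters the degree-$n$ part of (\ref{local}) only through
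\begin{equation}
-\Lambda_0\,\partial_y\Phi_n-\sum_\pm\rho_\pm\,
\frac{\Phi_n(y,z\pm\epsilon)-\Phi_n(y,z)}{\epsilon},
\label{lin}
\end{equation}
and it does not affect lower degrees. We require the degree-$n$ part to be a
polynomial $e_n(s,\epsilon)$, independent of $y$ and $z$.

The operator (\ref{lin}) is triangular in the power of $z$, so one can work
down from the highest power. Each coefficient $\phi(y)$ of a monomial
containing $z^l$ must obey
\[
-\Lambda_0\phi'+l\gamma\phi=U(y)+\delta_{l0}\,\mathrm{const},
\]
where $U$ is smooth and already known. For $l\ge1$ a smooth solution is
\[
\phi(y)=\tilde\gamma(y)^{-l/2}\int_0^1\tau^{l/2-1}\,
(\tilde\gamma^{\,l/2-1}U)\big(y_0+\tau(y-y_0)\big)\,d\tau .
\]
For $l=0$ choose the constant to be $-U(y_0)$; it is the corresponding
coefficient of $e_n$. The right side is then divisible by $\Lambda_0$, and
$\phi$ is obtained by integration with $\phi(y_0)=0$. All these functions are
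also smooth in $n_B\in[0,1]$ and in the couplings.

Stop at $\Phi_M$. For large $N$, the right side of (\ref{local}) is a smooth
function on a compact set. Its Taylor polynomial of degree $M$ in
$(z,s,\epsilon)$ is $e_1+\dots+e_M$. As $0\le z\le s$, the bounds
(\ref{barta}) give
\begin{equation}
E_S=N^2\big[e_1+\dots+e_M+O((s+\epsilon)^{M+1})\big]
\label{taylor}
\end{equation}
uniformly. Bounded values of $N$ are absorbed in the constant.

The first step of the recursion gives
$N^2e_1=\Gamma-\delta N+\vartheta\Gamma$. At $\epsilon=0$ the recursion does
not contain $\vartheta$, so the two parities differ by a multiple of
$\epsilon$ at every degree. This proves the term $\vartheta[\Gamma+O(S)]$ in
(\ref{series}).

Let $e(s,\epsilon)$ be the formal series $\sum e_n$ for $\vartheta=0$.
Appendix~\ref{appA} proves that $e(s,\epsilon)=e(-s-\epsilon,\epsilon)$. Each
$e_n$ is therefore a polynomial in $\epsilon$ and $j=s(s+\epsilon)$, which
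proves (\ref{series}). The same appendix gives (\ref{E0}) and
$\epsilon e_{11}=Z/\Gamma$. Appendix~\ref{appB} gives $e_{01}=\chi$ and
$e_{02}=\lambda$. Equation (\ref{band}) is the case $M=5$, because
$(s+\epsilon)^2\le2j$ for $S\ge1$. This proves Result 1.

\section{The effect of impurity on many-body systems}

\subsection{The ground state and its gap}

\noindent\textbf{Result 2.} \emph{Assume in addition that $ab\ne0$ and
$ab\ne c^2$. There are constants $C,\eta>0$ such that the following hold for
all sufficiently large $N$ and every population ratio.}

(i) \emph{If $\chi_N>C/N^2$, the g.s.\ is a nondegenerate singlet. The first
excited level has $S=2$, and $E_{\rm gap}=6\chi_N+O(N^{-2})$.}

(ii) \emph{If $\chi_N<-C/N^2$, no g.s.\ is a singlet.}

(iii) \emph{If $|\chi_N|\le\eta$, every g.s.\ has $J=O(1+N^2|\chi_N|)$.}

(iv) \emph{If $-N^{-1/2}\le\chi_N<-C/N^2$, the spin of every g.s.\ is even and
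satisfies}
\begin{equation}
\Big|S+\frac12-S_*\Big|\le1+O\Big(\frac1{S_*}+\frac{S_*^3}{N^2}\Big),\qquad
S_*=N\sqrt{\frac{|\chi_N|}{2\lambda}} .
\label{Sstar}
\end{equation}

\emph{Proof.} First, $\lambda>0$ wherever $\chi=0$. The values of $\chi$ at
$n_B=0$ and $1$ are $a$ and $b$, so its zeros are interior. There $\lambda=0$
would mean $\alpha n_A=\beta n_B$. By (\ref{chi2}), $\chi=0$ would then give
$an_A=-cn_B$ and $bn_B=-cn_A$, hence $ab=c^2$. Thus there are
$\eta_1,\lambda_0>0$ such that $\lambda\ge\lambda_0$ whenever
$|\chi_N|\le\eta_1$ and $N$ is large.

By (\ref{band}), there are $s_0,C_0>0$ such that, for $1\le S\le s_0N$,
\begin{equation}
E_S-E_0\ge\frac{\vartheta\Gamma}{2}+J\times
\begin{cases}
\chi_N-C_0\epsilon^2+\lambda_0j/2,&|\chi_N|\le\eta_1,\\
\chi_N/2,&\chi_N\ge\eta_1 .
\end{cases}
\label{lower}
\end{equation}
Appendix~\ref{appB} shows that there are $0<\eta\le\eta_1$ and $c_0>0$ such
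that $E_S\ge c_0N^2$ if $S\ge s_0N$ and $\chi_N\ge-\eta$. Since $E_0=O(N)$,
these large spins play no role.

Statement (iii) follows from (\ref{lower}). Statement (ii) follows from
$E_2-E_0=6\chi_N+O(\epsilon^2)$. In case (i) with $C$ large, (\ref{lower})
gives $E_S-E_0\ge10\chi_N>E_2-E_0>0$ for even $S\ge4$. The odd spins lie at
least $\Gamma/2$ above $E_0$.

To finish (i), the excited singlets must be bounded. For $S=0$ take $h$ from
Sec.~\ref{test} with $M=3$. Then $h^{-1}(V-L)h$ is the sum of the local energy
$E_0+O(\epsilon^2)$ and $-\tilde L$, where $\tilde L$ generates a birth--death
chain with rates $R_\pm=R_{(\pm2,0)}e^{\Phi_{(\pm2,0)}}$. Both terms are
self-adjoint for the stationary measure of this chain.

We use a standard gap estimate \cite{chen}. The differences $Q(k+2)-Q(k)$ of a
nonconstant eigenfunction $Q$ of $-\tilde L$ form an eigenvector of a matrix
with nonpositive off-diagonal entries. Its row sums are
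\[
(R_+-R_-)(k)-(R_+-R_-)(k+2)=2N\gamma(y)+O(1),
\]
because $\Phi_{(\pm2,0)}$ is $\epsilon$ times a smooth function. Evaluating
the eigenvalue equation at the difference of largest modulus bounds the
eigenvalue below by the least row sum. All other singlets thus lie above $E_0$
by an amount of order $N$. This proves (i).

In case (iv), statement (iii) gives $S=O(S_*)=O(N^{3/4})$. Use (\ref{series})
with $M=19$. Its remainder is then $O(N^{-3})$, and the sum is a polynomial
$\mathcal F(J)$ with
\[
\mathcal F'=\chi_N+2\lambda j+O(\epsilon^2+j^2),\qquad
\mathcal F''=2\lambda\epsilon^2[1+O(\epsilon+j)].
\]
An odd $S$ has $E_S-E_{S-1}=\Gamma+O(S)>0$, so the g.s.\ has even spin. In
this range $\mathcal F$ has its minimum at
$J_0=S_0(S_0+1)=S_*^2+O(1+S_*^4/N^2)$. Hence
$S_0+\frac12=S_*+O(1/S_*+S_*^3/N^2)$. Comparing the g.s.\ with the even spin
nearest to $S_0$ gives
\[
|S-S_0|\,(S+S_0+1)\le(2S_0+2)\,[1+O(\epsilon+S_*^2/N^2)]+O(N^{-1/2}).
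\]
This first shows that $|S-S_0|$ is bounded, and then gives (\ref{Sstar}).
\hfill$\square$

\subsection{The critical impurity number}

Let the host be antiferromagnetic, $a>0$, and put $r=N_B/N_A$. The zeros of
$\chi$ are the roots of
\begin{equation}
d\,(a+2cr+br^2)+8(ab-c^2)\,r=0 .
\label{rc}
\end{equation}
This is the mean-field stability limit of the phase called PP in
Ref.~\cite{xzy}, written for unequal populations. There is one positive root
if $b<0$. There are two if $b>0$ and $c<-\sqrt{ab}$. Assume one of these two
cases, and let $r_c$ be the smallest positive root. The hypotheses of Result 2
are then satisfied.

With $\Gamma_r=\Gamma/N_A$, differentiation of (\ref{chi}) gives
\begin{equation}
\chi'(r)=-\frac{2\delta^3(\alpha-\beta r)(\omega_A+\omega_Br)}{\Gamma_r^4},
\qquad
\lambda=\frac{r(1+r)^2\chi'(r)^2}{\delta}.
\label{chip}
\end{equation}
Since $\lambda(r_c)>0$ and $\chi(0)=a>0$, it follows that $\chi'(r_c)<0$.
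Define
\begin{equation}
N_B^c=r_cN_A+\frac{Z}{\Gamma_r|\chi'|}\bigg|_{r=r_c},\qquad
K=\sqrt{\frac{d}{4r_c|\chi'(r_c)|}} .
\label{Nc}
\end{equation}

\noindent\textbf{Result 3.} \emph{Fix $D>0$. There is a constant $C$ such
that the following hold for all sufficiently large $N_A$.}

(i) \emph{For every $N_B\le N_B^c-C/N_A$, the g.s.\ is a nondegenerate
singlet.}

(ii) \emph{For $N_B^c+C/N_A\le N_B\le N_B^c+D$, no g.s.\ is a singlet.}

(iii) \emph{For every $N_B\le N_B^c+D$, the spin of any g.s.\ is}
\begin{equation}
S=K\sqrt{N_A\max(N_B-N_B^c,\,0)}+O(1).
\label{law}
\end{equation}

\emph{Proof.} Write $\chi_N=\chi(r)+Z(r)/(N_A\Gamma_r)$. For large $N_A$ this
function of $r$ is strictly decreasing near $r_c$. It is bounded below by a
positive constant on the rest of $[0,r_c]$. For bounded $N_B-N_B^c$, Taylor
expansion gives
\begin{equation}
\chi_N=-|\chi'(r_c)|\,(N_B-N_B^c)/N_A+O(N_A^{-2}).
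\label{near}
\end{equation}
Statements (i) and (ii) now follow from Result 2. In case (ii), equations
(\ref{chip}) and (\ref{near}) give $S_*^2=K^2N_A(N_B-N_B^c)+O(1)$, so
(\ref{Sstar}) implies (\ref{law}). In the remaining window
$|N_B-N_B^c|<C/N_A$, Result 2(iii) gives $S=O(1)$. \hfill$\square$

These results have the following consequences.

(i) \emph{The size of the jump.} Adding two atoms across the threshold changes
$S$ by $O(\sqrt{N_A})$. This order is attained unless the new $N_B$ happens to
lie very close to $N_B^c$. By Result 2(iii), $S/N\to0$ as $N\to\infty$ and
$r\to r_c$. The magnetization per atom is therefore continuous.

(ii) \emph{The stability of the singlet.} A bounded number of atoms below the
threshold, $E_{\rm gap}=6|\chi'(r_c)|(N_B^c-N_B)/N_A+O(N_A^{-2})$.

(iii) \emph{The role of the quantum shift.} It is of order one in $N_B^c$.
When it is nonzero, it changes $S$ near the threshold by order $\sqrt{N_A}$,
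which is the full size of the effect.

(iv) \emph{The return of the singlet.} If $b>0$, then $\chi$ is positive again
beyond the second root of (\ref{rc}). For large $N$ the singlet reappears
there.

(v) \emph{The spin of each species.} In a lowest state of even spin
$S=O(\sqrt N)$,
\begin{equation}
\langle\hat S_A^2\rangle=\frac{dN_AN_B}{\Gamma}
+\Big[\frac{\delta N_A(\delta N+4\beta N_B)}{\Gamma^2}\Big]^2J+O(1),
\label{SA}
\end{equation}
and the same holds with the species exchanged. To prove this, note that
$\langle\hat S_A^2\rangle$ lies between the left and right difference
quotients of $E_S$ with respect to $a$, by the variational principle. Take a
step $N^{-5}$, and choose $M$ so that the remainder in (\ref{series}) is
$O(N^{-10})$. The sum may then be differentiated term by term, which gives
$\partial_a\Gamma+J\partial_a\chi+O(1)$. This is (\ref{SA}).

\section{Comparison for medium-body systems}

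The formulae can be tested against published diagonalizations. The values
below are direct substitutions, and no new diagonalization is involved.

The example of Ref.~\cite{bh} has $a=1$, $b=-\frac12$, $c=-1$, $d=1$ and
$N_A=500$. Equation (\ref{rc}) gives $r_c=\sqrt{198}-14=0.07125$. At this
ratio $\Gamma_r=0.802$, $\chi'=-5.470$, $Z=-4.669$ and $K=0.801$. Hence
\[
N_B^c=35.62-1.06=34.56 .
\]
Table~\ref{tab} gives the comparison. Without the quantum shift, (\ref{law})
would give $S\approx11$ at $N_B=36$, about half the reported value.

\begin{table}[h]
\caption{The formulae compared with the numerical values of Ref.~\cite{bh}.
Its averages $\overline{S_X}$ have been converted to
$\overline{S_X}(\overline{S_X}+1)$. The last two rows use $S=20$.}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
quantity & formula & Ref.~\cite{bh}\\ \hline
critical $N_B$ & 34.56 & between 34 and 36\\
$\langle\hat S_A^2\rangle$ at $N_B=34$ & 43.0 & 43.0\\
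$S$ at $N_B=36$ & 21.5 & 20\\
$\langle\hat S_A^2\rangle$ at $N_B=36$ & 160.6 & 159.8\\
$\langle\hat S_B^2\rangle$ at $N_B=36$ & 139.4 & 138.6\\
\hline\hline
\end{tabular}
\end{table}

A second test has $a=b=1.5$, $c=-1$, $d=2$, $N_A=60$ and $N_B=40$. Equation
(\ref{E0}) gives $140.2$, which is the g.s.\ energy in Table I of
Ref.~\cite{hlb}.

\section{Final remarks}

In the range (\ref{range}), the lowest level of each spin has been expanded to
all orders with the odd channel included. Because the errors are uniform, the
expansion identifies the exact g.s.\ through the transition. It gives the
critical impurity number up to $O(1/N_A)$, the gap below it, and the total
spin just above it up to a bounded error.

Two limits should be stated. The proof needs nonnegative rates, so it does not
cover an attractive odd channel or $\min(a,b)<c-d/4$. Also, the constants in
the error terms have not been evaluated. Table~\ref{tab} is thus a test of the
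formulae and not a certified bound at $N_A=500$.

\appendix

\section{Dependence on $S(S+1)$ and the quantum correction}\label{appA}

\subsection{A formal eigenfunction}

Take $\vartheta=0$, and set $X=Y=1$ and $T=t$. Then $\hat H$ acts on functions
$F(u,v,t)$ that are homogeneous of degree $S$ in $(u,v)$, as
\begin{equation}
\hat H=V+\sum_\xi\big[1-t^{\xi_1}(u/v)^{\xi_2}\big]R_\xi,\qquad
k\to t\partial_t,\quad p\to u\partial_u,\quad q\to v\partial_v .
\label{diff}
\end{equation}
This operator is defined for every integer $S$, including negative ones. Seek
a formal solution of $\hat HF=\mathcal E_SF$ of the form
\[
F=u^Se^{NW(t)}\sum_{n\ge0}\epsilon^nF_n(v/u,t).
\]
Here $W$ and $F_n$ are formal power series at $v/u=t=1$, with $W(1)=0$ and
$F_n(1,1)=\delta_{n0}$.

The terms of order $N^2$ cancel if $\hat y(t)=tW'(t)$ solves
\begin{equation}
\omega\hat y^2=\delta t^2(n_A-\hat y)(n_B-\hat y),\qquad \hat y(1)=y_0 .
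\label{eik}
\end{equation}
The root $y_0$ is simple, so this determines $W$, independently of $S$.

The operator at order $N$ is a function plus a vector field that vanishes at
$v/u=t=1$. By (\ref{rates}), the linear part of this field is triangular, with
the positive eigenvalues $\gamma(y_0)$ and $2\gamma(y_0)$. After the value of
the function at that point is subtracted, the operator is invertible on series
without constant term. At each order in $\epsilon$, the constant term thus
fixes a coefficient of $\mathcal E_S$, and the other terms fix $F_n$. For
$S=0$ and $1$ the recursion can be run in the invariant subspace of
polynomials in $(u,v)$.

For a polynomial $Q(k,p)$, let $\langle Q\rangle$ be the value of
$Q(t\partial_t,u\partial_u)F$ at $u=v=t=1$. Equation (\ref{diff}) implies
\begin{equation}
\langle(V-L)Q\rangle=\mathcal E_S\langle Q\rangle .
\label{mom}
\end{equation}
The cumulants of this functional are derivatives of $\ln F$. Those of $k$
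alone are $O(N)$, with leading terms independent of $S$. Those containing $p$
are $O(1)$. It follows that $\langle(y-y_0)^np^l\rangle=O(\epsilon^{n/2})$.

The functional therefore extends to formal series in $y-y_0$ and $\epsilon$
with coefficients polynomial in $p$. The function $h=e^{N\Phi}$ of
Sec.~\ref{test}, with $z=\epsilon p$ and $s=\epsilon S$, is such a series. It
satisfies $(V-L)h=N^2e(\epsilon S,\epsilon)h$, and $\langle h\rangle$ has
constant term one. Putting $Q=h$ in (\ref{mom}) gives, for every integer $S$,
\begin{equation}
\mathcal E_S=N^2e(\epsilon S,\epsilon).
\label{same}
\end{equation}

\subsection{The symmetry $S\to-S-1$}

In the variables $(u,v,t)$ the operators in (\ref{H2}) are
\begin{align*}
\hat S_A^2&=u^2\partial_u^2+2u\partial_u+(t^2-1)\partial_t^2+2t\partial_t
+2(tu-v)\partial_u\partial_t,\\
D_-&=N_At+(v-tu)\partial_u-(t^2-1)\partial_t,\\
D_+&=(N_B+1)t+(u-tv)\partial_v-(t^2-1)\partial_t,
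\end{align*}
and $\hat S_B^2$ is obtained from $\hat S_A^2$ by $u\leftrightarrow v$. Use
the substitution from Laplace's integral for the Legendre functions,
$t=\cosh\varrho$ and $v=u(\cosh\varrho+\sinh\varrho\cos\varphi)$. On the factor
that multiplies $u^S$, let
\[
\mathcal X=S\cos\varphi-\sin\varphi\,\partial_\varphi,\qquad
\mathcal Y=S\sin\varphi+\cos\varphi\,\partial_\varphi .
\]
The operators become
\begin{align*}
\hat S_A^2&=(\partial_\varrho-\mathcal X)^2+\coth\varrho\,(\partial_\varrho-\mathcal X)
+(\coth\varrho\,\partial_\varphi+\mathcal Y)^2,&
D_-&=N_At-\sinh\varrho\,(\partial_\varrho-\mathcal X),\\
\hat S_B^2&=\partial_\varrho^2+\coth\varrho\,\partial_\varrho
+\sinh^{-2}\!\varrho\,\partial_\varphi^2,&
D_+&=(N_B+1)t-\sinh\varrho\,\partial_\varrho .
\end{align*}
This is checked by comparing the second-order parts and the action on $1$,
$u$, $v$ and $t$. Apart from $cJ$, the spin enters only through
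\[
(\mathcal X\pm i\mathcal Y)\,e^{il\varphi}=(S\mp l)\,e^{i(l\pm1)\varphi}.
\]

Let $S\ge0$ and $S'=-S-1$, so that $J$ is the same for both. Multiplying
$e^{il\varphi}$ by $\prod_{n=0}^{|l|-1}(S-n)/(S'-n)$ intertwines the operators
$\mathcal X,\mathcal Y$ for $S'$ with those for $S$. This map commutes with
$\partial_\varphi$ and with all operators in $\varrho$.

The formal series at $v/u=t=1$ are exactly the sums
$\sum_{l\ge0}f_l(t)\sinh^l\!\varrho\,\cos l\varphi$, with $f_l$ a series in
$t-1$. The map preserves this class and the constant term. It therefore takes
a formal solution for $S'$ to one for $S$ with the same eigenvalue. By
(\ref{same}), $e(s,\epsilon)$ and $e(-s-\epsilon,\epsilon)$ agree at
$s=\epsilon S$ for all $S\ge0$. Their homogeneous parts are polynomials, so
they agree identically.

\subsection{Evaluation of $Z$}

It now suffices to compute the formal difference
$\frac12(\mathcal E_1-\mathcal E_0)=e_{01}+\epsilon e_{11}+O(\epsilon^2)$. For
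$S\le1$ one has $pq=0$ and $V=cJ+2\sigma k+2\alpha p+2\beta q$. Equation
(\ref{mom}) becomes $\mathcal E_S=\langle V\rangle$ and
$\langle LQ\rangle={\rm Cov}(V,Q)$. Put
\[
\gamma_A=\delta N_B+2\alpha k,\qquad \gamma_B=\delta N_A+2\beta k,\qquad
\Lambda=2\delta N_AN_B-2\delta Nk-2\sigma k^2+2\omega k .
\]
At $k=\kappa$ the first two equal $\nu\Gamma$ and $\mu\Gamma$. The rates give
\[
Lk=\Lambda-p\gamma_A-q\gamma_B,\qquad Lp=q\gamma_B-p\gamma_A .
\]

Denote means by bars, and let $\Sigma={\rm Var}\,k$ and $\Xi={\rm Cov}(k,p)$.
Differentiating (\ref{eik}) gives $\Sigma=2\omega\kappa^2/\Gamma+O(1)$. The
choices $Q=k$ and $Q=p$ yield
\begin{align}
\Lambda(\bar k)&=4\sigma\Sigma+4(\alpha-\beta)\Xi
+\bar p\gamma_A(\bar k)+\bar q\gamma_B(\bar k),\label{m1}\\
\bar q\gamma_B(\bar k)-\bar p\gamma_A(\bar k)&=\Pi\equiv
4\sigma\Xi+2(\alpha-\beta)\bar p\bar q .\label{m2}
\end{align}
For $S=0$, (\ref{m1}) gives
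$\bar k_0=\kappa+(\omega\kappa-2\sigma\Sigma)/\Gamma+O(\epsilon)$. Since
$\mathcal E_0=2\sigma\bar k_0$, this proves (\ref{E0}). For $S=1$ the leading
orders give $\bar p=\mu+O(\epsilon)$ and
$\Delta\equiv\bar k_1-\bar k_0=-\mu\nu+O(\epsilon)$.

Next take $Q=(k-\bar k)(p-\bar p)$ for $S=1$. The terms of $\langle LQ\rangle$
are ${\rm Cov}(k,Lp)$, ${\rm Cov}(p,Lk)$ and
$\langle\sum R_\xi\xi_1\xi_2\rangle$. In that order they give
\begin{equation}
[-\Gamma\Xi-2g\Sigma]+[-2\Gamma\Xi+\Gamma m\mu\nu]+2\kappa G=O(1).
\label{m3}
\end{equation}

Then take $Q=(k-\bar k)^2$, and subtract the identity for $S=0$ from that for
$S=1$. The third cumulants cancel up to $O(1)$. Let
$\Delta_\Sigma=\Sigma_1-\Sigma_0$. The contributions come from
$2{\rm Cov}(k,\Lambda)$, from $-2{\rm Cov}(k,p\gamma_A+q\gamma_B)$, and from
the mean of
$\sum R_\xi\xi_1^2=4\delta I_AI_B+4\omega k(k-1)+p\gamma_A+q\gamma_B$. In that
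order they give
\[
[-4\Gamma\Delta_\Sigma+8\sigma\mu\nu\Sigma]
+[2\Gamma m\Xi-4(\alpha\mu+\beta\nu)\Sigma]
+[4\kappa mG-2\mu\nu\Gamma]=O(1).
\]
Using $\alpha\mu+\beta\nu-2\sigma\mu\nu=mg$ and (\ref{m3}), this reduces to
\begin{equation}
\Delta_\Sigma=2m\Xi-\tfrac12\mu\nu(1+m^2)+O(\epsilon).
\label{m4}
\end{equation}

Let $\hat\mu=1-\hat\nu$ be the value of $\gamma_B/(\gamma_A+\gamma_B)$ at
$\bar k_1$. Equation (\ref{m2}) and the difference of the two equations
(\ref{m1}) give, up to $O(\epsilon^2)$,
\[
\bar p=\hat\mu-\frac\Pi\Gamma,\qquad
\Delta=-\hat\mu\hat\nu-\frac{\mu\nu(\omega-\sigma\mu\nu)+2\sigma\Delta_\Sigma
+2(\alpha-\beta)\Xi+m\Pi/2}{\Gamma}.
\]
To the same accuracy,
\[
\alpha\hat\mu+\beta\hat\nu-\sigma\hat\mu\hat\nu
=\alpha\hat\mu^2+\beta\hat\nu^2
=\alpha\mu^2+\beta\nu^2-4g^2(\bar k_1-\kappa)/\Gamma .
\]
Insert these into
$\frac12(\mathcal E_1-\mathcal E_0)=c+\sigma\Delta+\alpha\bar p+\beta\bar q$,
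and use (\ref{m4}) and $\alpha-\beta=2g-\sigma m$. The result is
$c+\alpha\mu^2+\beta\nu^2+Z/\Gamma+O(\epsilon^2)$, where to leading order
\[
Z=-\frac{4g^2(\omega\kappa-2\sigma\Sigma)}{\Gamma}-12\sigma g\Xi
+\mu\nu(\sigma^2\mu\nu+6\sigma gm-\sigma\delta-4g^2).
\]
Substituting $\Sigma=2\omega\kappa^2/\Gamma$ and the value of $\Xi$ from
(\ref{m3}) gives (\ref{Z}).

\section{The classical limit}\label{appB}

Let $\zeta_A$ and $\zeta_B$ be unit spinors, with spin vectors $\mathbf f_A$
and $\mathbf f_B$. Put $\mathbf f=n_A\mathbf f_A+n_B\mathbf f_B$ and
\[
\mathcal H=an_A^2f_A^2+bn_B^2f_B^2+2cn_An_B\,\mathbf f_A\cdot\mathbf f_B
+\delta n_An_B(1-|\zeta_A^\dagger\zeta_B|^2).
\]
Let $e_{\rm cl}(s)$ be the minimum of $\mathcal H$ at $|\mathbf f|=s$.

We use the usual coherent-state argument \cite{lieb}. A state $\psi$ defines a
probability density proportional to
$|\langle\zeta_A^{\otimes N_A}\zeta_B^{\otimes N_B}|\psi\rangle|^2$. Its
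moments are normalized expectations of antinormally ordered products. Hence
the expectations of $\hat H/N^2$, $\hat S^2/N^2$ and $\hat S_z/N$ equal the
averages of $\mathcal H$, $f^2$ and $f_z$ up to $O(\epsilon)$, uniformly in
$n_B$. If $\psi$ has $S_z=S$ and spin $S$, the average of
$|\mathbf f-s\hat{\mathbf z}|^2$ is thus $O(\epsilon)$. Along any sequence on
which $n_B$ and $S/N$ converge,
\begin{equation}
\liminf E_S/N^2\ge e_{\rm cl}(s),
\label{cl}
\end{equation}
where the right side is taken at the limiting values.

Conversely, a product state has energy $N^2\mathcal H+O(N)$. In it,
$\hat S^2$ has mean $N^2f^2+O(N)$ and variance $O(N^3)$. Since
$\|\hat H\|=O(N^2)$, some sequence of spins with $S/N\to s$ attains
(\ref{cl}). By (\ref{taylor}), $e(s,0)$ is therefore the Taylor series of
$e_{\rm cl}$.

To evaluate it, write $1-|\zeta_A^\dagger\zeta_B|^2$ as half the squared
Hilbert--Schmidt norm of $\zeta_A\zeta_A^\dagger-\zeta_B\zeta_B^\dagger$. In
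the Cartesian basis the imaginary part contributes
$\frac14|\mathbf f_A-\mathbf f_B|^2$. The real part of $\zeta_X\zeta_X^\dagger$
has eigenvalues $\frac12(1\pm\sqrt{1-f_X^2})$ and $0$. By the
Hoffman--Wielandt inequality \cite{hw}, the distance between two symmetric
matrices is at least the distance between their ordered spectra. Completing
the square in $\mathbf f_A-\mathbf f_B$, with $\gamma_0=\Gamma/N$, gives
\begin{equation}
\mathcal H\ge\chi f^2
+\frac{n_An_B\gamma_0^2}{4\delta}\,|\mathbf f_A-\mathbf f_B+\tau\mathbf f|^2
+\frac{\delta n_An_B}{4}\Big(\sqrt{1-f_A^2}-\sqrt{1-f_B^2}\Big)^2,
\label{sos}
\end{equation}
where
\begin{equation}
\tau=\frac{4\delta(\alpha n_A-\beta n_B)}{\gamma_0^2},\qquad
\chi=c+\alpha n_A^2+\beta n_B^2-n_An_B\,\tau\,(\alpha n_A-\beta n_B).
\label{chi2}
\end{equation}
This $\chi$ equals (\ref{chi}). Equality holds in (\ref{sos}) for spinors
$(\cos\theta_X,i\sin\theta_X,0)$ with $|\theta_X|\le\pi/4$.

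Let $0<n_B<1$. The middle term of (\ref{sos}) vanishes at
$\mathbf f_A=(1-n_B\tau)\mathbf f$ and $\mathbf f_B=(1+n_A\tau)\mathbf f$.
There
\begin{equation}
f_B^2-f_A^2=\frac{8\delta^2(\alpha n_A-\beta n_B)(\omega_An_A+\omega_Bn_B)}
{\gamma_0^4}\,f^2,
\label{diffm}
\end{equation}
and the last term is $\lambda f^4+O(f^6)$. Both of these terms are
nonnegative, so a minimizer has
$|\mathbf f_A-\mathbf f_B+\tau\mathbf f|=O(s^2)$. Consequently
$e_{\rm cl}(s)=\chi s^2+\lambda s^4+O(s^5)$. This gives $e_{01}=\chi$ and
$e_{02}=\lambda$, and these identities extend to $n_B=0,1$ by continuity.

Finally, assume the hypotheses of Result 2. If $\chi>0$, then (\ref{sos})
gives $\mathcal H>0$ for $\mathbf f\ne0$. If $\chi=0$, then $\lambda>0$, and
by (\ref{diffm}) the last two terms of (\ref{sos}) vanish together only at
$\mathbf f=0$. Fix $s_0>0$. By compactness, there is an $\eta>0$ such that
$\mathcal H$ has a positive lower bound on the set $f\ge s_0$,
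$\chi\ge-2\eta$. Applying (\ref{cl}) to convergent subsequences now gives
$E_S\ge c_0N^2$ for $S\ge s_0N$, $\chi_N\ge-\eta$ and large $N$, as used in
Result 2.

\begin{thebibliography}{99}
\bibitem{lpb} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett.
\textbf{81}, 5257 (1998).
\bibitem{shi} Y. Shi, Phys. Rev. A \textbf{82}, 023603 (2010); Y. Shi and L.
Ge, arXiv:1103.1023.
\bibitem{xzzy} Z. F. Xu, J. Zhang, Y. Zhang, and L. You, Phys. Rev. A
\textbf{81}, 033603 (2010).
\bibitem{xzy} Z. F. Xu, Y. Zhang, and L. You, Phys. Rev. A \textbf{79}, 023613
(2009).
\bibitem{xly} Z. F. Xu, R. L\"u, and L. You, arXiv:1112.0837.
\bibitem{hlb} Y. Z. He, Y. M. Liu, and C. G. Bao, arXiv:2507.20556.
\bibitem{bh} C. G. Bao and Y. Z. He, arXiv:2611.36131.
\bibitem{rotor} R. Barnett, J. D. Sau, and S. Das Sarma, Phys. Rev. A
\textbf{82}, 031602(R) (2010).
\bibitem{loops} D. Ueltschi, J. Math. Phys. \textbf{54}, 083301 (2013); K.
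Ryan, arXiv:2011.07007; J. Bj\"ornberg, H. Rosengren, and K. Ryan,
arXiv:2201.10209.
\bibitem{barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937); for
a many-body application see A. Mouchet, arXiv:math/0505541.
\bibitem{chen} M.-F. Chen, \emph{Eigenvalues, Inequalities, and Ergodic
Theory} (Springer, London, 2005).
\bibitem{lieb} E. H. Lieb, Commun. Math. Phys. \textbf{31}, 327 (1973).
\bibitem{hw} A. J. Hoffman and H. W. Wielandt, Duke Math. J. \textbf{20}, 37
(1953).
\end{thebibliography}

\end{document}
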